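\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\renewcommand{\O}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

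\begin{document}

\title[A sharp Iskovskih theorem]{A sharp Iskovskih theorem for regular surfaces and Hilbert schemes of inseparable field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a corrected and sharp form of Iskovskih's theorem for regular surfaces without irregularity and bigenus over arbitrary fields. The exceptions to the classical trichotomy are exactly the Hilbert schemes of two points on height-one field extensions of degree eight. We also describe, degree by degree, the surfaces whose Picard group is generated by the dualizing sheaf. Here Hilbert schemes of three and four points appear. It follows that $K^2\leq 16$ over every field, and all surfaces with $K^2\geq 9$ are determined. As an application, we find the largest degree of a regular del Pezzo surface over any field of finite $p$-degree.
\end{abstract}

\maketitle
\tableofcontents

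\section*{Introduction}

Over an algebraically closed field, a smooth projective surface with $h^1(\O)=h^0(\omega^{\otimes2})=0$ is rational, by Castelnuovo's criterion, and therefore has $K^2\leq 9$. Iskovskih \cite{Is} described the minimal smooth surfaces with these invariants over an arbitrary field. They are planes or quadrics, or conic bundles over a conic, or have Picard group generated by the dualizing sheaf. In characteristic $p>0$ one needs such a description for \emph{regular} surfaces, which arise as generic fibers of Mori fibrations and may be geometrically non-reduced. Fanelli and Schr\"oer stated that the trichotomy persists in this generality (\cite{FS}, Theorem 3.1), and stressed that its third case is poorly understood.

The trichotomy does have exceptions. Tanaka recently gave a regular del Pezzo surface of index two and degree sixteen in characteristic two. He also showed that a regular del Pezzo surface of index at least two is a plane or a quadric, or has degree sixteen (\cite{Ta4}, Theorem 1.3). This leaves two problems: to identify the exceptional surfaces, and to describe the third case, for which we know of no earlier degree bound valid over all fields. We address both.

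Let $F\subset E$ be a finite field extension of height one, that is, $E^p\subset F$. Write $H_n(E)$ for the Hilbert scheme of $n$ points on the $F$-scheme $\Spec(E)$, with reduced structure. Although $\Spec(E)$ is a single point, $H_n(E)$ usually has positive dimension. Our main result is:

\begin{maintheorem}\label{A}
Let $X$ be a minimal regular surface over a field $F$ of characteristic $p\geq0$, with $h^0(\O_X)=1$ and $h^1(\O_X)=h^0(\omega_X^{\otimes2})=0$. Then one of the following holds:
\begin{enumerate}
\item $X$ is the projective plane or a quadric surface in $\PP^3$.
\item $X$ has a fibration whose base and generic fiber are regular genus-zero curves, and $K_X^2\leq 8$.
\item $\omega_X$ generates $\Pic(X)$, and $K_X^2\in\{1,2,3,4,5,6,8,9\}$.
\item $p=2$ and $X\simeq H_2(E)$ for a height-one extension $F\subset E$ of degree eight.
\end{enumerate}
Conversely, each $H_2(E)$ as in {\rm(4)} satisfies the hypotheses, has $K^2=16$, falls under none of {\rm(1)--(3)}, and determines $E$.
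\end{maintheorem}

The degrees in (3) are exactly those that occur for smooth surfaces. On $H_2(E)$, the curves $C$ with $2C\sim-K$ are integral with $h^1(\O_C)=0$ and $h^0(\O_C)=2$, contrary to \cite{FS}, Proposition 4.1. The proof given there applies a lemma on quadratic extensions (loc.\ cit., Lemma 1.5) to an extension that may have degree four.

For the third case we need one more object. If $p=2$ and $[E:F]=8$, then $H_4(E)$ is a regular threefold with a finite morphism to $\PP^3$ and a distinguished closed point. The preimages of planes that contain this point are called \emph{special sections}. As in \cite{FS}, a \emph{twisted ribbon} is a regular conic that is geometrically a double line.

\begin{maintheorem}\label{B}
In case {\rm(3)} of Theorem \ref{A}, put $d=K_X^2$. Then $\omega_X^{\otimes-1}$ is very ample for $d\geq3$, and the following holds:
\begin{enumerate}
\item For $d=1,2,3,4$ the surface $X$ is, respectively, a sextic in $\PP(1,1,2,3)$, a quartic in $\PP(1,1,1,2)$, a cubic in $\PP^3$, or an intersection of two quadrics in $\PP^4$.
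\item For $d=5,6$ the base change $X\otimes F^\alg$ is normal, with at most rational double points.
\item For $d=8$, either $X\otimes F^\sep$ is a quadric, or $X$ is the Weil restriction of a twisted ribbon along a separable quadratic extension, or $X$ is a special section of $H_4(E)$ with $p=2$ and $[E:F]=8$.
\item For $d=9$, either $X$ is a Brauer--Severi surface, or $X\simeq H_3(E)$ with $p=3$ and $[E:F]=9$.
\end{enumerate}
Conversely, every such $H_3(E)$ and every regular special section falls under case {\rm(3)} of Theorem \ref{A}, and $H_3(E)$ determines $E$.
\end{maintheorem}

We do not classify the conic bundles, or the twisted forms in degrees five and six, any further. Dropping minimality, we obtain the replacement for the classical inequality $K^2\leq 9$:

\begin{maintheorem}\label{C}
Let $X$ be any regular surface with $h^0(\O_X)=1$ and $h^1(\O_X)=h^0(\omega_X^{\otimes2})=0$. Then $K_X^2\leq 8$, with exactly the following exceptions: the Brauer--Severi surfaces and the surfaces $H_3(E)$, with $K_X^2=9$; the blowing-ups of the surfaces $H_2(E)$ at one point of degree four, with $K_X^2=12$; and the surfaces $H_2(E)$, with $K_X^2=16$.
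\end{maintheorem}

Geometrically integral regular del Pezzo surfaces are by now well understood (\cite{Ta3}, \cite{BM}, \cite{BT2}), and Sarkisov links between regular surfaces are studied in \cite{BFSZ}. Without geometric integrality, Tanaka proved that regular del Pezzo surfaces are bounded if the \emph{$p$-degree} $e=\log_p[F:F^p]$ is bounded, and are unbounded for $p=2,3$ if $e=\infty$ (\cite{Ta4}, Theorems 1.1 and 1.2). Since $\omega^{\otimes-12}$ is always very ample \cite{Ta3}, Theorem \ref{C} shows that \emph{those without irregularity are bounded over all fields at once}. Combined with the structure theorem for irregular surfaces in \cite{Ta4}, it also improves the estimate $K^2\leq\max\{9,2^{2e+1}\}$ used there to the optimal one:

\begin{maintheorem}\label{D}
Let $F$ be a field of characteristic $p>0$ and finite $p$-degree $e$. The largest degree of a regular del Pezzo surface over $F$ equals $\max\{16,2^e\}$ if $p=2$ and $e\geq3$, equals $\max\{9,3^{e-1}\}$ if $p=3$, and equals $9$ otherwise.
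\end{maintheorem}

The degree bound comes from Noether's formula, which shows that the geometric multiplicity of a regular surface divides $12\chi(\O_X)$. To identify the surfaces we use the foliation on the normalized Frobenius base change. This tool is due to Patakfalvi and Waldron \cite{PW}, and was developed by Ji and Waldron \cite{JW} and Tanaka \cite{Ta2}. Theorems \ref{A} and \ref{C} do not depend on \cite{Ta4}, which is used only in Section \ref{rings} and for Theorem \ref{D}.

\medskip
The plan of the paper is as follows. Section \ref{fibrations} treats conic bundles. Sections \ref{frobenius} and \ref{noether} set up the Frobenius base change and determine the possible degrees. The Hilbert schemes are described in Section \ref{hilbert}, and characterized in Sections \ref{sixteen} and \ref{eight}. Section \ref{rings} deals with small degrees, and Section \ref{proofs} assembles the proofs.

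\section{Genus-zero fibrations}\label{fibrations}

Let $F$ be any field. Surfaces are proper and integral. A \emph{del Pezzo surface} is a regular surface with $h^0(\O_X)=1$ and $-K_X$ ample. If moreover $h^1(\O_X)=0$, then numerically trivial invertible sheaves have a section by Riemann--Roch, and are therefore trivial. A \emph{genus-zero curve} has $h^0(\O)=1$ and $h^1(\O)=0$. If regular, it is a plane conic, either smooth or a twisted ribbon (\cite{FS}, Proposition 1.2).

We often use the following \emph{conductor criterion}: the normalization $X\to V$ of a Gorenstein surface is an isomorphism if the pullback of $K_V$ is numerically equivalent to $K_X$. Indeed, the difference is the conductor divisor.

In this section $X$ is a regular surface with $h^0(\O_X)=1$ and $h^1(\O_X)=h^0(\omega_X^{\otimes2})=0$.

\begin{lemma}\label{dominated}
Let $B$ be a regular proper curve whose function field is algebraically closed in that of $X$ and contains $F$. Then $B$ is a genus-zero curve.
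\end{lemma}

\begin{proof}
Blowing up closed points does not change $h^i(\O_X)$, so we may assume that there is a morphism $g:X\to B$ with $g_*\O_X=\O_B$. Now apply the Leray spectral sequence.
\end{proof}

\begin{lemma}\label{two fibrations}
Suppose $X$ has Picard number two and two different fibrations $X\to B_i$ whose generic fibers are genus-zero curves. Then $K_X^2\leq8$, and equality implies $X\simeq B_1\times B_2$.
\end{lemma}

\begin{proof}
The Gorenstein scheme $B_1\times B_2$ is irreducible. It is also reduced. Otherwise the conic $B_1$ would become a double line over $F(B_2)$, and this line would be defined over $F$, which is algebraically closed in $F(B_2)$. Let $\delta\geq1$ be the degree of the finite morphism $X\to B_1\times B_2$. Let $\Phi_i$ be the pullback of a $\mathbb{Q}$-divisor of degree one on $B_i$. Then $\Phi_1\cdot\Phi_2=\delta$ and $K_X\cdot\Phi_i=-2$. Hence $K_X\equiv-\frac2\delta(\Phi_1+\Phi_2)$ and $K_X^2=8/\delta$. For $\delta=1$ the conductor criterion applies.
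\end{proof}

\begin{proposition}\label{mori}
Suppose $X$ is minimal. Then $X$ is a del Pezzo surface of Picard number one, or falls under case {\rm(2)} of Theorem \ref{A}.
\end{proposition}

\begin{proof}
If $K_X$ were nef, Riemann--Roch would give $h^0(\omega_X^{\otimes-1})\geq K_X^2+1>0$. Then $\omega_X$ would be trivial, contrary to $h^0(\omega_X^{\otimes2})=0$. By the cone and contraction theorems \cite{Ta1}, either $X$ is del Pezzo of Picard number one, or it has Picard number two and a fibration $X\to B$ with $-K_X$ relatively ample. In the second case base and generic fiber have genus zero, and it remains to bound $K_X^2$, which we may assume positive.

If $-K_X$ is ample, the other extremal contraction is a fibration by minimality, and Lemma \ref{two fibrations} applies. Otherwise Nakai's criterion gives an integral curve $\Gamma$ with $K_X\cdot\Gamma\geq0$. It has some degree $k\geq1$ over $B$. Put $a=2/k$ and $h=h^0(\O_\Gamma)$. The class $K_X+a\Gamma$ is orthogonal to the fibers, so its square is zero. With $(K_X+\Gamma)\cdot\Gamma\geq-2h$ we get
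$$
K_X^2=-2aK_X\cdot\Gamma-a^2\Gamma^2\leq 2ha^2-a(2-a)K_X\cdot\Gamma\leq 8h/k^2.
$$
If $k=1$ then $\Gamma\simeq B$ and $h=1$. In general $\Gamma$ dominates the reduction of the conic $B\otimes H^0(\O_\Gamma)$, which has degree at least $h/2$ over $B$. So $h\leq2k$, and $K_X^2\leq16/k\leq8$ for $k\geq2$.
\end{proof}

\section{Frobenius base change}\label{frobenius}

\emph{In Sections \ref{frobenius}, \ref{noether}, \ref{sixteen} and \ref{eight} the field $F$ is finitely generated over $\FF_p$}, with $p$-degree $e$. We write $\Omega_X$ for differentials over $\FF_p$. On the regular locus this sheaf is locally free, with determinant $\omega_X$.

Let $g:Z\to X$ be a finite surjective morphism of normal varieties with $\O_Z^p\subset\O_X$. A \emph{$p$-basis} is a local presentation $\O_Z=\O_X[T_1,\ldots,T_r]/(T_i^p-a_i)$. It exists wherever $X$ and $Z$ are both regular \cite{KN}. Wherever $X$ is regular and a $p$-basis exists, the conormal sequence of the presentation gives an exact sequence
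\begin{equation}\label{four term}
0\to\Fr^*\Omega_{Z/X}\to g^*\Omega_X\to\Omega_Z\to\Omega_{Z/X}\to0,
\end{equation}
compare \cite{Ek}. The first map is $1\otimes db\mapsto d(b^p)$, and it is injective because the two middle terms have the same rank. Taking determinants in codimension one gives
\begin{equation}\label{canonical}
K_Z+(p-1)C\sim g^*K_X,\qquad\text{where }\O_Z(C)=\det\Omega_{Z/X}.
\end{equation}
We also use \emph{Taylor's formula}: if commuting derivations $D_i$ of a ring satisfy $D_i^p=0$ and $D_i(t_j)=\delta_{ij}$, then the $t_j$ form a $p$-basis over the ring of constants.

Now let $X$ be a normal surface with $h^0(\O_X)=1$ and function field $K$. Put $F_1=F^{1/p}$, and let $X_1$ be the normalization of $(X\otimes F_1)_\red$. Its function field is $K_1=KF_1\subset K^{1/p}$, in which $F_1$ is algebraically closed. Let $p^r$ be the degree of $g:X_1\to X$. The reflexive hull $\shE$ of $\Omega_{X_1/X}$ has rank $r$, and we have an exact sequence
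$$
0\longrightarrow\shM\longrightarrow\Omega_{F_1}\otimes_{F_1}\O_{X_1}\stackrel{\varphi}{\longrightarrow}\shE
$$
with $\varphi$ generically surjective. The scheme $X\otimes F_1$ has multiplicity $p^{e-r}=p^{\rank\shM}$. The maximal minors of $\varphi$ are sections of $\O(C)=\det\shE$, so we may choose $C$ effective. Their ratios generate a field $F_1\subset L\subset K_1$, which is the field of definition for the generic fiber of $\shM$. The linear system of minors and the descent in Lemma \ref{descent} go back to \cite{JW}, as does Lemma \ref{constants}(1). We include the short proofs.

\begin{lemma}\label{minor}
Let $t_1,\ldots,t_r\in F_1$. If $dt_1\wedge\dots\wedge dt_r$ generates $\O(C)$ at some point, then the $t_i$ form a $p$-basis near that point.
\end{lemma}

\begin{proof}
Near the point, the $dt_i$ form a basis of $\shE$ in codimension one, hence everywhere by reflexivity. Apply Taylor's formula to the dual basis.
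\end{proof}

\begin{lemma}\label{descent}
\begin{enumerate}
\item If $C=0$, then $X$ is geometrically normal.
\item Let $C\neq0$. Suppose that $\Hom(\O(C),\shE)\neq0$, or that the minors span a pencil without fixed components. Then $\shE\simeq\O(C)\oplus\O^{\oplus r-1}$. Moreover $X_1=Z\otimes_EF_1$ for a normal surface $Z$ that is finite of degree $p$ over $X$, where $E=H^0(\O_Z)$ has degree $p^{1+\rank\shM}$ over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the sheaf $\shE$ is free. In (2), a non-zero map $\O(C)\to\shE$ extends to a generically bijective map $\O(C)\oplus\O^{\oplus r-1}\to\shE$. Its determinant is a non-zero constant, so it is bijective. If the minors span a pencil without fixed components, then $\varphi$ maps the complement of a finite set to a line in a Grassmannian. On that line the universal quotient is $\O(1)\oplus\O^{\oplus r-1}$, which gives the same splitting.

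Thus $\mathfrak g=H^0(\shE^\vee)$ has dimension $r$ in (1) and $r-1$ in (2). It consists of derivations of $\O_{X_1}$, is closed under brackets and $p$-th powers, and acts faithfully on $F_1$. By Jacobson's correspondence (\cite{Ja}, Section 8.16), we have $\mathfrak g=\Der_E(F_1)$ for a subfield $E$ with $[F_1:E]=p^{\dim\mathfrak g}$. Let $\O_Z$ be the sheaf of $\mathfrak g$-constants. Taylor's formula for a $p$-basis of $F_1$ over $E$ gives $X_1=Z\otimes_EF_1$. This proves (2). In (1) we get $Z=X$. So $X\otimes F^{1/p}$ is normal, which means that $X$ is geometrically normal.
\end{proof}

If $p=2$ and $X$ is regular, the double covering $f:Z\to X$ in (2) is flat. The sheaf $\shN=f_*\O_Z/\O_X$ is then invertible, and
\begin{equation}\label{double}
\Omega_{Z/X}=f^*\shN,\qquad\omega_Z=f^*(\omega_X\otimes\shN^{\otimes-1}).
\end{equation}
In particular, $C$ is Cartier.

\begin{lemma}\label{constants}
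\begin{enumerate}
\item If $\shM\neq0$, then $L\neq F_1$.
\item If $p=2$ and $\rank\shM=2$, then $H^0(\shM)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak h\subset\Der(F_1)$ be the annihilator of $H^0(\shM)\subset\Omega_{F_1}$. Restriction to $F_1$ embeds $T=\Der_K(K_1)$ into $\mathfrak h\otimes K_1$. So the constants of $\mathfrak h$ lie in $K\cap F_1=F$. If $\mathfrak h$ is closed under brackets and $p$-th powers, Jacobson's correspondence therefore gives $H^0(\shM)=0$.

If $L=F_1$, then $\shM$ is generated by $H^0(\shM)$, and $\mathfrak h=\{D\in T\mid D(F_1)\subset F_1\}$ is closed under both operations. This proves (1).

In (2), suppose $H^0(\shM)\neq0$. By (1) it is spanned by a single form $\eta$, and $T\subset\mathfrak h\otimes K_1$ is a hyperplane not defined over $F_1$. Now $Q(\partial)=\eta(\partial^2)$ is a quadratic form on $\mathfrak h$, with polar form $\eta([\partial,\partial'])$. Let $\partial_i$ be a basis of $\mathfrak h$. If $D\in T$ restricts to $\sum a_i\partial_i$, then $D^2\in T$ restricts to $\sum D(a_i)\partial_i+\sum a_ia_j\partial_j\partial_i$. Applying $\eta$ shows that $Q$ vanishes on $T$. If $Q\neq0$, its linear factors over $K_1$ are defined over $F_1$, because $F_1$ is algebraically closed in $K_1$. Hence $Q=0$. So $\mathfrak h$ is closed under both operations, a contradiction.
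\end{proof}

Iterating the construction gives surfaces $X_i$ over $F_i=F^{1/p^i}$, with sheaves $\shM_i$ and divisors $C_i$. For large $i$ the surface $X_i$ is geometrically normal, and $Y=X_i\otimes_{F_i}F^\alg$ is the normalization of $(X\otimes F^\alg)_\red$. The \emph{geometric multiplicity} of $X$ is
$$
\mu=[F_i:F]/\deg(X_i/X)=\textstyle\prod_jp^{\rank\shM_j}.
$$
Let $A$ be the pullback of $-K_X$ to $Y$. Pulling back the $C_i$ as well, \eqref{canonical} gives
\begin{equation}\label{total}
-K_Y\sim A+(p-1)(C_1+C_2+\dots).
\end{equation}

\section{Noether's formula and the possible degrees}\label{noether}

Let $X$ be a regular surface. Its virtual cotangent bundle over $F$ has class $[\Omega_X]-e[\O_X]$. So Riemann--Roch for local complete intersections (\cite{Fu}, Corollary 18.3.1) reads
\begin{equation}\label{noether formula}
12\chi(\O_X)=K_X^2+c_2(\Omega_X)=\tfrac32K_X^2-\ch_2(\Omega_X).
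\end{equation}
Suppose $f:Z\to X$ has a $p$-basis everywhere, and $Z$ is a geometrically reduced local complete intersection over $E=H^0(\O_Z)$. Then \eqref{four term} yields
\begin{equation}\label{chi}
\chi(\O_X)=\frac{[E:F]}{\deg f}\left(\frac{(f^*K_X)^2}{8}-\frac{\ch_2(\Omega_{Z/E})+(p^2-1)\ch_2(\Omega_{Z/X})}{12}\right),
\end{equation}
where the numbers in the bracket are computed over $E$.

\begin{proposition}\label{divisibility}
If $h^0(\O_X)=1$, then $K_X^2=\mu A^2$, and $\mu$ divides $12\chi(\O_X)$. The degree of a closed point $x\in X$ is $\mu$ times the length of its preimage in $Y$.
\end{proposition}

\begin{proof}
The morphisms $X_i\to X$ are finite and flat. So the degree of a zero-cycle on $X$ is $\mu$ times the degree over $F_i$ of its pullback, for $i$ large. Now use \eqref{noether formula}.
\end{proof}

Next we list the possible $Y$. Such lists appear in \cite{PW} and \cite{Ta3}. What matters for us is the absence of $\PP(1,1,4)$, which would allow a second kind of surface of degree sixteen. The starting point is \cite{BT1}, Theorem 3.3: for a del Pezzo surface $X$, either $X\otimes F^\alg$ is normal with at most rational double points, or $Y$ is a Hirzebruch surface, or $Y=\PP(1,1,m)$ for some $m\geq1$.

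\begin{proposition}\label{list}
Let $X$ be a del Pezzo surface of Picard number one. If $X$ is geometrically normal, then $K_X^2\leq6$, or $Y$ is a quadric, or $Y=\PP^2$. Otherwise $(Y,A)$ is one of the following:
\begin{align*}
p=3:&\quad(\PP^2,\O(1)),\ (\PP(1,1,3),\O(3));\\
p=2:&\quad(\PP^2,\O(1)),\ (\PP^2,\O(2)),\ (\PP(1,1,2),\O(2)),\ (\PP^1\times\PP^1,\O(1,1)).
\end{align*}
\end{proposition}

\begin{proof}
No integral curve with negative self-intersection on $Y$ is Galois invariant, for it would be the support of the pullback of an ample divisor. This excludes the Hirzebruch surfaces other than $\PP^1\times\PP^1$. It also excludes geometrically normal surfaces of degree seven. Indeed, such a $Y$ is either smooth, with three lines forming a chain, or has one singular point and exactly one line avoiding it. The first assertion follows.

Now let $X$ be geometrically non-normal, so that $C_1\neq0$. The $i$-th power of Frobenius on $X_i$ factors over the regular surface $X$. Hence for each Weil divisor $D$ on $X_i$, the multiple $p^iD$ is the pullback of a Cartier divisor on $X$. In particular $K_Y$ is proportional to $A$. Together with \eqref{total}, this settles the cases $Y=\PP^1\times\PP^1$ and $Y=\PP^2$.

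Let $Y=\PP(1,1,m)$ with $m\geq2$. Since $-K_Y$ has weight $m+2$ and $A$ is ample and Cartier, $A$ has weight $m$ and $(p-1)\sum C_i$ has weight two. It remains to see that $m=p$. This holds if some Weil divisor on $X_1$ has weight one, because then $\O_Y(p)$ is invertible. Otherwise $p=2$, the divisor $C_1$ has weight two, and $X_1$ is geometrically normal by Lemma \ref{descent}(1). If $m\geq3$, then $|C_1|$ maps $X_1$ rationally onto a smooth conic. After a finite separable extension of $F$, which keeps $X$ regular, the conic has a rational point. Its preimage has weight one, so $m=2$, a contradiction.
\end{proof}

\begin{corollary}\label{degrees}
Suppose in addition that $h^1(\O_X)=0$. Then $K_X^2\in\{1,\ldots,6,8,9,16\}$. If $X$ is geometrically non-normal and $K_X^2>4$, the possibilities are:
$$
\begin{array}{c|ccccc}
K_X^2&16&9&8&8&8\\\hline
Y&\PP^2&\PP(1,1,3)&\PP^2&\PP^1\times\PP^1&\PP(1,1,2)\\
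A&\O(2)&\O(3)&\O(2)&\O(1,1)&\O(2)\\
\mu&4&3&2&4&4
\end{array}
$$
In the first three columns, $X_1$ is geometrically normal and $C_1$ has weight one.
\end{corollary}

\begin{proof}
We have $\chi(\O_X)=1$, so the $p$-power $\mu$ divides $12$. The last statement follows from \eqref{total} and Lemma \ref{descent}(1).
\end{proof}

Note that a twisted form of $\PP(1,1,m)$ carrying a Weil divisor of weight one is trivial, because the section ring of that divisor is a polynomial ring. The next lemma, a special case of \cite{Ta4}, Theorem 1.3, holds over any field.

\begin{lemma}\label{index}
Let $X$ be a del Pezzo surface of Picard number one with $h^1(\O_X)=0$ and $K_X^2\leq9$. If $\omega_X$ does not generate $\Pic(X)$, then $X$ is a plane or a quadric.
\end{lemma}

\begin{proof}
Write $\omega_X=\shL^{\otimes-j}$ with $j\geq2$, where $\shL$ is the ample generator. Since $\shL^2+\shL\cdot K_X$ is even, $(j,\shL^2)$ is $(3,1)$ or $(2,2)$. By Riemann--Roch there is a curve $D\in|\shL|$. It is integral with $\chi(\O_D)=1$, hence a genus-zero curve. So $\shL|D$ is globally generated, and its sections lift to $X$. Thus $\shL$ is globally generated, with $h^0(\shL)=2+\shL^2$. It maps $X$ finitely and birationally onto $\PP^2$ or onto a quadric. Now apply the conductor criterion.
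\end{proof}

\section{Hilbert schemes of inseparable extensions}\label{hilbert}

Here $F$ is any field of characteristic $p>0$. Let $F\subset E$ be a finite height-one extension with $p$-basis $t_i$, and put $\alpha_i=t_i^p$. Write $f:Z\to H=H_n(E)$ for the universal family. It is flat of degree $n$, and $Z\subset\Spec(E)\times H$ is an $E$-scheme.

\begin{proposition}\label{charts}
In the following cases $H$ is regular and integral, and $Z$ and $f^*\omega_H$ are as shown:
$$
\begin{array}{ccc|cc}
n&p&[E:F]&Z&f^*\omega_H\\\hline
2&2&8&\PP^2_E&\O(-2)\\
3&3&9&\PP(1,1,3)_E&\O(-3)\\
4&2&8&\PP(1,1,1,2)_E&\O(-4)
\end{array}
$$
\end{proposition}

\begin{proof}
A geometric point of $H$ is a quotient of length $n$ of $E\otimes F^\alg=F^\alg[\epsilon_i]/(\epsilon_i^p)$. It is generated by one of the $t_i$ if $n\leq3$, and by two of them if $n=4$. The only exception is the quotient by the square of the maximal ideal, for $n=3,4$. We call it the \emph{special point}. In the first chart of each case below, the universal family is an affine space over $E$, so the chart is regular and integral by flat descent.

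\emph{Case $n=2$.} Where $1,t_1$ is a basis, we have $t_2=u+yt_1$ and $t_3=u'+y't_1$, subject only to
\begin{equation}\label{chart two}
u^2+\alpha_1y^2=\alpha_2,\qquad u'^2+\alpha_1y'^2=\alpha_3.
\end{equation}
The universal family is $\Spec E[y,y']$, with $dt_2=y\,dt_1$ and $dt_3=y'dt_1$ in $\Omega_{Z/H}$. So the three charts glue to the plane $Z$ of invertible quotients of $\Omega_{E/F}$, and $\Omega_{Z/H}=\O(1)$.

\emph{Case $n=3$.} Where $1,t_1,t_1^2$ is a basis, we have $t_2=c_0+c_1t_1+c_2t_1^2$, subject only to $t_2^3=\alpha_2$. The universal family is $\Spec E[y,W]$, with $y=dt_2/dt_1$ and $W=dy/dt_1$. Exchanging $t_1$ and $t_2$ gives the coordinates $1/y$ and $-W/y^3$. These are the two smooth charts of $\PP(1,1,3)_E$. Its third chart has coordinate ring $S=E[a,ay,ay^2,ay^3]$, with $a=1/W$. The elements $a$, $b=ay^3$, $u_1=t_1-ay$ and $u_2=t_2+ay^2$ make $S$ an algebra over
$$
R=F[a,b,u_1,u_2]/(u_1^3-\alpha_1+a^2b,\ u_2^3-\alpha_2-ab^2).
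$$
Here $(t_1-u_1)^2=a(u_2-t_2)$ and $(t_2-u_2)^2=b(t_1-u_1)$.

\emph{Case $n=4$.} Where $1,t_1,t_2,t_1t_2$ is a basis, we have
\begin{equation}\label{chart four}
t_3=c_0+c_1t_1+c_2t_2+Wt_1t_2,
\end{equation}
subject only to $t_3^2=\alpha_3$. The universal family is $\Spec E[y_1,y_2,W]$, with $y_i=\partial t_3/\partial t_i$. Let $S$ be the even part of $E[s_1,s_2,s_3]$. For $\{i,j,k\}=\{1,2,3\}$, the elements $\lambda_i=s_i^2$ and $u_i=t_i+s_js_k$ make $S$ an algebra over
$$
R=F[\lambda_1,\lambda_2,\lambda_3,u_1,u_2,u_3]/(u_i^2+\alpha_i+\lambda_j\lambda_k).
$$
Here $(t_i+u_i)(t_j+u_j)=\lambda_k(t_k+u_k)$. Comparing with \eqref{chart four} gives $y_i=s_i/s_3$ and $W=1/s_3^2$. So by symmetry our four rings are the standard charts of $\PP(1,1,1,2)_E$.

In the last two cases $R$ is regular, by the Jacobian criterion for the derivations $\partial/\partial\alpha_i$. The $R$-module $S$ is generated by $1$ and the $t_i$. These form a basis, as one sees by comparing ranks over $F[a,b]$ or $F[\lambda_1,\lambda_2,\lambda_3]$. So $\Spec R$ maps to the open set $U\subset H$ where $1$ and the $t_i$ form a basis. The map is a closed embedding, because the generators of $R$ occur, up to sign, as structure constants in the displayed products. Its image contains the special point, and the rest of $U$ is irreducible of dimension $\dim R$. Hence $U=\Spec R$. This proves the assertions on $H$ and $Z$.

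Away from the special point we have $\det\Omega_{Z/H}=\O(1)$. All charts are defined over the finitely generated field $\FF_p(\alpha_i)$, so $f^*\omega_H$ is given by \eqref{canonical}.
\end{proof}

\begin{proposition}\label{surfaces}
In the above cases, $H_2(E)$ and $H_3(E)$ are del Pezzo surfaces of Picard number one with $h^1(\O)=0$, and each determines $E$. On $H_2(E)$ we have $K^2=16$, the dualizing sheaf is a square, and the degrees of closed points are multiples of four. On $H_3(E)$ we have $K^2=9$, and the dualizing sheaf generates the Picard group.
\end{proposition}

\begin{proof}
The Picard number, the ampleness of $-K$ and the value of $K^2$ are read off from Proposition \ref{charts}. We compute $\chi(\O_H)$ over $\FF_p(\alpha_i)$. For $n=2$, formula \eqref{chi} gives $4(\frac48-\frac1{12}(\frac32+\frac32))=1$. For $n=3$, blow up the special point, whose ideal is $(a,b)$. The resulting surface is covered by the Hirzebruch surface resolving $Z$, with negative section $\Gamma$ and fiber $\Phi$. On the chart $\Spec E[a,y]$ the element $y$ is a $p$-basis, and $dt_1=a\,dy$. So the sheaf of relative differentials is $\O(\Gamma+\Phi)$, with self-intersection $-1$, and the canonical class pulls back to $-3\Phi$. Now \eqref{chi} gives $3(0-\frac1{12}(0-4))=1$. Since $h^0(\O_H)$ divides $\chi(\O_H)$ and $h^2(\O_H)=0$, we get $h^0(\O_H)=1$ and $h^1(\O_H)=0$ in both cases.

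For $n=2$ we have $\omega_H=\shN^{\otimes-2}$ by \eqref{double}. A closed point with residue field $\kappa$ gives a quotient of $E\otimes\kappa$ of degree $2[\kappa:F]$ over $F$. This is an $E$-vector space, so four divides $[\kappa:F]$. If $[\kappa:F]=4$, the quotient is $E$, and $\kappa\subset E$. Conversely, each intermediate field of degree four arises in this way, and these fields generate $E$. For $n=3$ the sheaf $f^*\omega_H$ generates $\Pic(Z)$, and $E$ is the residue field at the image of the singular point of $Y$.
\end{proof}

For $n=4$, the formulas $(\lambda_1:\lambda_2:\lambda_3:1)=(y_1^2:y_2^2:1:W)$ and their symmetric counterparts define a morphism $H_4(E)\to\PP^3$. It is finite, flat and purely inseparable of degree eight, and $\omega_H$ is numerically equivalent to the pullback of $\O(-2)$. A \emph{special section} is the preimage of a plane through $(0:0:0:1)$.

\begin{proposition}\label{special}
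Each special section $V$ is an integral Gorenstein surface, with $\omega_V$ numerically equivalent to $\O_V(-1)$. If $V$ is regular, it is a del Pezzo surface with $K_V^2=8$ and $h^1(\O_V)=0$, and $\omega_V$ generates $\Pic(V)$.
\end{proposition}

\begin{proof}
The Cartier divisor $V$ is irreducible. It is regular at the special point, since $R/(\lambda_1,\lambda_2,\lambda_3)=E$. Hence it is integral, and adjunction gives $\omega_V$. It is linearly equivalent to the preimage of the plane at infinity. By \eqref{chart four}, this preimage parametrizes the linear relations $x_0+\sum x_it_i=0$, so it is the quadric $x_0^2+\sum\alpha_ix_i^2=0$. Thus $\chi(\O_V)=1$, which gives $h^0(\O_V)=1$ and $h^1(\O_V)=0$. Say $\lambda_1,\lambda_2$ are coordinates on our plane. The equations for $R$ show that $Y$ is the double covering of the plane obtained by adjoining $\sqrt{\lambda_1\lambda_2}$. This is a quadric cone, whose Picard group is generated by the pullback of $\omega_V$.
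\end{proof}

For example, the section $\lambda_3=\beta_1\lambda_1+\beta_2\lambda_2$ is regular if $\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2\in F$ are $p$-independent, because its preimage in $Z$ is regular away from the vertex.

\section{Degrees sixteen and nine}\label{sixteen}

In this section and the next, $X$ is a del Pezzo surface of Picard number one with $h^1(\O_X)=0$, and we use the notation of Section \ref{frobenius}.

\begin{theorem}\label{degree 16}
If $K_X^2=16$, then $p=2$ and $X\simeq H_2(E)$ with $[E:F]=8$.
\end{theorem}

\begin{proof}
By Corollary \ref{degrees} we have $X_1=\PP^2_{F_1}$, $\det\shE=\O(1)$ and $\rank\shM=2$. Lemma \ref{constants}(2) gives $h^0(\shE)\geq e=r+2$. On a general line, $\shE$ is generically generated of degree one, and thus has only $r+1$ independent sections. So $H^0(\shE(-1))\neq0$. By Lemma \ref{descent} and \eqref{double}, there is a flat double covering $Z=\PP^2_E\to X$ with $[E:F]=8$ and $\Omega_{Z/X}=\O(1)$.

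The map $\Omega_{E/F}\to H^0(\Omega_{Z/X})$ is injective, again by Lemma \ref{constants}(2), and hence bijective. So $\O_Z$ is generated by $E$ as an $\O_X$-algebra. Therefore $Z$ is the pullback of the universal family along a morphism $X\to H_2(E)$. The induced map from $Z$ to the universal family is given by the quotient $\Omega_{E/F}\otimes\O_Z\to\Omega_{Z/X}$, and is an isomorphism. By flat descent, so is $X\to H_2(E)$.
\end{proof}

\begin{theorem}\label{degree 9}
If $K_X^2=9$, then $X$ is a Brauer--Severi surface, or $p=3$ and $X\simeq H_3(E)$ with $[E:F]=9$.
\end{theorem}

\begin{proof}
We may assume that $X$ is geometrically non-normal. Then $X_1=\PP(1,1,3)_{F_1}$, $\det\shE=\O(1)$ and $\rank\shM=1$. By Lemma \ref{constants}(1), the minors span the pencil of rulings. Lemma \ref{descent} gives a covering $Z\to X$ of degree three with $[E:F]=9$. The reflexive hull of $\Omega_{Z/X}$ has weight one by \eqref{canonical}, so $Z=\PP(1,1,3)_E$.

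Choose a $p$-basis $t_1,t_2$ of $E$ over $F$, and let $s_i=dt_i\in H^0(\O_Z(1))$. Let $\delta$ be the $K$-derivation of $K(t_1)=E(Z)$ with $\delta(t_1)=1$, and put $y=\delta(t_2)=s_2/s_1$. If $y\in E$, then $\delta$ preserves $E$. Since $\delta^3=0$, its kernel in $E$ is then larger than $F$, which is impossible. So $s_1,s_2$ form a basis of $H^0(\O_Z(1))$.

The derivation $\delta$ is regular where $s_1\neq0$, and $\delta/y$ is regular where $s_2\neq0$. The latter sends $1/y$ to $-\delta(y)/y^3$. Hence $w=s_1^3\delta(y)$ is a global section of $\O_Z(3)$.

Suppose $w$ is a cubic form in $s_1,s_2$. Then $\delta$ preserves $E(y)$. Let $B$ be the regular curve with function field $E(y)\cap K$, which is algebraically closed in $K$. The covering $\PP^1_E\to B$ has degree three, with $p$-basis $t_1$ on one standard chart and $t_2$ on the other. So $\Omega_{\PP^1_E/B}=\O(1)$, and $\deg\omega_B=0$ by \eqref{canonical}. This contradicts Lemma \ref{dominated}.

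Therefore $s_1,s_2,w$ are homogeneous coordinates on $Z$. The quotient $E(Z)$ of $E\otimes K$ is a $K$-valued point of $H_3(E)$. The corresponding point of the universal family has coordinates $y$ and $W=\delta(y)=w/s_1^3$. This identifies $Z$ with the universal family. The function field of $H_3(E)$ becomes a subfield of $K$, and the two agree, since both have index three in $E(Z)$. Both surfaces are normal and homeomorphic to $Z$, with structure sheaf $\O_Z\cap K$.
\end{proof}

\section{Degree eight}\label{eight}

\begin{theorem}\label{degree 8}
If $K_X^2=8$, then $X$ is of one of the three types in Theorem \ref{B}{\rm(3)}.
\end{theorem}

The proof takes up this section. We first treat all cases but the last column of Corollary \ref{degrees}.

\begin{proposition}
Theorem \ref{degree 8} holds unless $Y=\PP(1,1,2)$ and $\mu=4$.
\end{proposition}

\begin{proof}
Put $\bar X=X\otimes F^\alg$. The Picard scheme of $X$ is \'etale, so every invertible sheaf on $\bar X$ descends to $F^\sep$. If $\bar X$ is normal, it is a quadric, and hence so is $X\otimes F^\sep$.

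Suppose $Y=\PP^2$ and $\mu=2$. By Lemma \ref{constants}(1), the minors have at most one common zero. So $\nu:Y\to\bar X_\red$ is an isomorphism outside a finite set, by Lemma \ref{minor}. Since $\bar X$ is Gorenstein of multiplicity two, its nilradical is its own annihilator. It therefore equals $\omega_{\bar X_\red}\otimes\omega_{\bar X}^{\otimes-1}=\nu_*\O(-1)$. This gives $\chi(\O_{\bar X_\red})=1$, so $\nu$ is an isomorphism. As $H^2(\O_Y(-1))=0$, the sheaf $\O_Y(1)$ extends to $\bar X$. By Lemma \ref{index}, the surface $X\otimes F^\sep$ is a quadric.

Suppose $Y=\PP^1\times\PP^1$ and $\mu=4$. Then $X\otimes F^\sep$ has Picard number two and no curves of negative self-intersection. Its two extremal contractions are fibrations, so it is a product $B_1\times B_2$ by Lemma \ref{two fibrations}. The Galois group exchanges the factors, because $X$ has Picard number one. So $B_1$ descends to a curve $B$ over a separable quadratic extension, and the induced morphism from $X$ to the Weil restriction of $B$ is an isomorphism. Since $X$ is not smooth, $B$ is a twisted ribbon.
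\end{proof}

\emph{From now on we assume $p=2$, $Y=\PP(1,1,2)$ and $\mu=4$.} The coordinates on $Y$ are $s_1,s_2,w$, and the vertex is $v$.

\begin{lemma}
The surface $X_1$ is geometrically normal. Thus $C=C_1$ has weight two and $\rank\shM=2$.
\end{lemma}

\begin{proof}
Otherwise $C_1$ and $C_2$ both have weight one, and $\rank\shM_1+\rank\shM_2=2$.

If $\shM_2=0$, then $X_1$ is geometrically reduced, so $h^0(\O(C_1))\leq2$. By Lemma \ref{constants}(1), the minors span a pencil without fixed components. Then $C_1$ is Cartier, by Lemma \ref{descent} and \eqref{double}. But $\O_Y(1)$ is not invertible.

So $\shM_2\neq0$. Identify $\Fr^*\Omega_{F_2}$ with $\Omega_{F_1}\otimes F_2$ via $da\mapsto d(a^2)$. The first map in \eqref{four term} for $X_2\to X_1$ shows that, generically, $\Fr^*\shM_2$ maps to zero in the pullback of $\Omega_{X_1}$. Hence it lies in the pullback of $\shM_1$. So both have rank one, and they agree generically. The ratios of minors for $\shM_1$ are therefore the squares of those for $\shM_2$. All these ratios are quotients of linear forms in $s_1,s_2$, so they must be constant. This contradicts Lemma \ref{constants}(1).
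\end{proof}

\begin{lemma}\label{transcendence}
The field $L$ has transcendence degree two over $F_1$.
\end{lemma}

\begin{proof}
Otherwise the degree is one, by Lemma \ref{constants}(1). Choose a $p$-basis $t_1,\ldots,t_e$ of $F_1$ whose first $r$ members form a $p$-basis of $K_1$ over $K$. The dual derivations $D_1,\ldots,D_r$ commute and have square zero, and $L$ is generated over $F_1$ by the $a_{ik}=D_i(t_k)$. As a subfield of $K_1$ it is separable over $F_1$, hence separable algebraic over $F_1(a_{ik})$ for some pair $i,k$.

From $D_i(a_{ik})=0$ we see that $D_i$ preserves $L$. Then $D_j(a_{ik})=D_i(a_{jk})\in L$, so every $D_j$ preserves $L$. Thus $[L:L\cap K]\leq2^r$. Let $B$ be the regular curve whose function field is the algebraic closure of $L\cap K$ in $K$. Then $B\otimes F_1$ has multiplicity at least $2^{e-r}=4$. But $B$ is a conic, by Lemma \ref{dominated}.
\end{proof}

\begin{lemma}\label{relation}
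The sheaf $\shE=\Omega_{X_1/X}$ is locally free, with $\Hom(\O(2),\shE)=0$. The map $\varphi$ is surjective at $v$ and outside a finite set. We have $X_1=\Proj F_1[s_1,s_2,w]$, and the kernel of $\varphi$ at $v$ has a basis $\eta_1,\eta_2\in\Omega_{F_1}$ with
\begin{equation}\label{syzygy}
s_1\varphi(\eta_1)+s_2\varphi(\eta_2)=0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{transcendence}, the minors have no fixed component and do not all vanish at $v$. This gives the statement on $\varphi$. A $p$-basis exists at $v$ by Lemma \ref{minor}, and elsewhere because $X_1$ is regular there. So $\shE=\Omega_{X_1/X}$ and $\shM$ are locally free, and \eqref{chi} applies. For a quadric surface the relative differentials have $\ch_2=0$. We get $1=1-\ch_2(\shE)$, so $\ch_2(\shE)=0$. A non-zero map $\O(2)\to\shE$ would give $\ch_2(\shE)=1$, by Lemma \ref{descent}.

Next, $c_1(\shM)=-A$, and $\ch_2(\shM)\geq0$ is the length of the cokernel of $\varphi$. Pull $\shM$ back to the minimal resolution of $Y$, which has canonical class $-2A$ and a ruling with fiber $\Phi$. Riemann--Roch gives
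$$
\chi(\shM(\Phi))=2\chi(\O(\Phi))-A\cdot(\Phi+A)+\ch_2(\shM)\geq 4-3=1.
$$
The group $H^2(\shM(\Phi))$ is dual to $H^0(\shM(-A-\Phi))$, which is zero because $\shM$ lies in a free sheaf. So $\shM(\Phi)$ has a non-zero section, that is, a relation \eqref{syzygy} holds over $F^\alg$. The forms $\eta_1,\eta_2$ are independent, since $H^0(\shM)=0$. For each non-zero $\eta$ in their span, the non-zero section $\varphi(\eta)$ vanishes along a ruling, and hence at $v$. So this span is the kernel of $\varphi$ at $v$.

It remains to descend to $F_1$. We first find a non-zero $\eta\in\Omega_{F_1}$ in this kernel. The pullback of $-K_X$ embeds $X_1$ as a quadric $q(x_0,x_1)+x_2^2+cx_3^2=0$, with vertex $(0:0:\sqrt c:1)$. If $c$ is a square in $F_1$, the kernel is defined over $F_1$. Otherwise $\eta=dc$ will do, as one sees by differentiating the equation. The divisorial part of the zero scheme of $\varphi(\eta)$ is a Weil divisor on $X_1$ of positive weight. Its weight is one, because $\Hom(\O(2),\shE)=0$. Hence $X_1=\PP(1,1,2)_{F_1}$, and by flat base change \eqref{syzygy} can be chosen over $F_1$.
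\end{proof}

Frobenius on $X_1$ factors over $X$. Pulling back the rulings to $X$ gives a pencil of curves that are numerically, and hence linearly, equivalent to $-K_X$. So we can identify $g^*\omega_X^{\otimes-1}$ with $\O(2)$ in such a way that the squares of linear forms in $s_1,s_2$ become sections of $\omega_X^{\otimes-1}$. Let $x\in X$ be the image of $v$, and $E=\kappa(x)\subset F_1$.

\begin{lemma}\label{fiber}
We have $[E:F]=8$. If $t_1,t_2,t_3$ is a $p$-basis of $E$ over $F$, then $\eta_1,\eta_2$ lie in the span of the $dt_i$. The differential of $\epsilon=s_1s_2/w$ is non-zero in the fiber $\shE(v)$.
\end{lemma}

\begin{proof}
The curves $s_1^2=0$ and $s_2^2=0$ on $X$ meet only at $x$, with intersection number eight. The maximal ideal of $v$ needs three generators, so the preimage of $x$ has length at least two. By Proposition \ref{divisibility}, the degree of $x$ is at least eight. So it is eight, and the two curves meet transversally. The fiber of $X_1$ over $x$ thus has coordinate ring $F_1[\epsilon]/(\epsilon^2)$. Its $E$-algebra structure has the form $t_i\mapsto t_i+\gamma_i\epsilon$, and therefore
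$$
\shE(v)=(\Omega_{F_1}\oplus F_1\,d\epsilon)/\langle dt_i+\gamma_i\,d\epsilon\mid 1\leq i\leq3\rangle.
$$
The remaining assertions follow, because the $dt_i$ are independent in $\Omega_{F_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree 8}]
By Lemma \ref{fiber}, the relation \eqref{syzygy} reads $\sum\ell_i\,dt_i=0$ in $\shE$, where the linear forms $\ell_1,\ell_2,\ell_3$ span $H^0(\O(1))$. Generically there is no further relation among the $dt_i$. Otherwise $\shM$ would lie in the free sheaf on $dt_1,dt_2,dt_3$. The quotient would be a subsheaf of $\shE$ with reflexive hull $\O(2)$, contrary to Lemma \ref{relation}.

We may assume $\ell_3\neq0$. Then $KE$ has degree four over $K$, with $p$-basis $t_1,t_2$. It is thus a $K$-valued point of $H_4(E)$ in the chart \eqref{chart four}, with $y_i=\ell_i/\ell_3$ and some $W\in K$. Differentiating \eqref{chart four} gives
$$
dy_2=W\,dt_1,\qquad dy_1=W\,dt_2,\qquad d(y_1y_2)=W\,dt_3.
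$$
Consider the sections $\lambda_i=\ell_i^2$ and the rational section $z=W\lambda_3$ of $\omega_X^{\otimes-1}$. If $z_0$ is a local generator of $\omega_X^{\otimes-1}$, multiplication by $\lambda_3/z_0\in K$ yields
$$
(z/z_0)\,dt_i=d(\ell_j\ell_k/z_0)\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
$$
The right-hand sides are regular sections of $\shE$. At a point of codimension one the kernel of $\varphi$ is two-dimensional, so the three $dt_i$ do not all vanish there. Hence $z$ is a global section. If $\ell_j,\ell_k$ are independent, then $s_1s_2$ occurs in their product, and the right-hand side is a non-zero multiple of $d\epsil$ at $v$. Hence $z(x)\neq0$.

So $(\lambda_1:\lambda_2:\lambda_3:z)$ is a finite morphism of degree $K_X^2=8$ from $X$ onto a plane through $(0:0:0:1)$. By construction, it is the composite of our rational map $X\dashrightarrow H_4(E)$ with the finite morphism $H_4(E)\to\PP^3$. Since $X$ is normal, the rational map is a morphism onto a special section $V$. This morphism is finite and birational, because $V$ is integral of degree eight over the plane. By Proposition \ref{special} and the conductor criterion, it is an isomorphism.
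\end{proof}

\section{Anticanonical rings}\label{rings}

Let $F$ be any field. Let $X$ be a del Pezzo surface of degree $d$ with $h^1(\O_X)=0$, whose Picard group is generated by $\omega_X$. The first step uses the torsor method as in \cite{Ta4}, Section 1.1.

\begin{lemma}\label{vanishing}
We have $H^1(\omega_X^{\otimes n})=0$ for all integers $n$.
\end{lemma}

\begin{proof}
We may assume $p>0$. If the assertion fails, then by Serre duality and Serre vanishing there is a largest $n\geq2$ for which it fails. A non-zero class is killed by Frobenius. It yields an integral Gorenstein surface $V$, purely inseparable of degree $p$ over $X$, such that $K_V$ is the pullback of $(1+(p-1)n)K_X$ and $\chi(\O_V)=\sum_{i=0}^{p-1}\chi(\omega_X^{\otimes-in})$ (\cite{Ta4}, Section 2.2).

By \cite{Ta4}, Proposition 3.3, a normal $\mathbb{Q}$-factorial projective surface is a plane over its field of constants if $-K$ is numerically the sum of two ample Cartier divisors and a non-zero nef class. This applies to the normalization of $V$, which has Picard number one and is therefore some $\PP^2_E$. Comparing canonical classes gives $p=n=2$, shows that $-K_X$ pulls back to a line, and shows that the conductor vanishes. So $V=\PP^2_E$ with $[E:F]=2d$. Then $2d=\chi(\O_V)=2+3d$, which is absurd.
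\end{proof}

\begin{proposition}\label{small}
The sheaf $\omega_X^{\otimes-1}$ is very ample for $d\geq3$. For $d\leq4$, the surface $X$ is as in Theorem \ref{B}{\rm(1)}.
\end{proposition}

\begin{proof}
By Lemma \ref{vanishing}, the ring $R=\bigoplus H^0(\omega_X^{\otimes-n})$ is Gorenstein, with Hilbert series $(1+(d-2)T+T^2)/(1-T)^3$. Each $D\in|-K_X|$ is integral, with $\omega_D=\O_D$ and $h^0(\O_D)=1$.

An invertible sheaf $\shL$ on $D$ of degree at least two is globally generated. Indeed, let $\shG\subset\shL$ be the subsheaf generated by the global sections. If $\shG\neq\shL$, then $H^1(\shG)\neq0$. By duality $\shG$ embeds into $\O_D$, contradicting $h^0(\shG)\geq2$.

Sections lift from $D$ to $X$. So over $F^\alg$ the ring $R$ has a system of parameters of degrees $1,1,1$ if $d\geq2$, and of degrees $1,1,2$ if $d=1$. The Artinian quotient has Hilbert series $1+(d-2)T+T^2$ or $1+T^3$, respectively. For $d\leq2$ this exhibits $R$ as the asserted hypersurface. For $d\geq3$, Gorenstein duality shows that the quotient, and hence $R$, is generated in degree one. For $d=3$ we get a cubic. For $d=4$ the ring is Gorenstein of codimension two, hence a complete intersection, necessarily of two quadrics. The degrees of generators and relations are the same over $F$ and $F^\alg$.
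\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Proposition \ref{mori}, we may assume that $X$ is a del Pezzo surface of Picard number one. For $p=0$ it is smooth, and the arguments for geometrically normal surfaces apply unchanged. For $p>0$ write $X=X_0\otimes_{F_0}F$ with $F_0$ finitely generated. Then $X_0$ is a del Pezzo surface of Picard number one with the same numerical invariants. Corollary \ref{degrees} and Theorems \ref{degree 16}, \ref{degree 9} and \ref{degree 8} apply to it.

Their conclusions pass to $X$, once we know that $E=E_0\otimes_{F_0}F$ is a field whenever a Hilbert scheme $H_n(E_0)$ occurs. For then the charts of Proposition \ref{charts} show that $H_n(E_0)\otimes F=H_n(E)$. If $n=2$, we have a flat double covering $\PP^2_E\to X$. Were the local ring $E$ non-reduced, the reduction of $\PP^2_E$ would be finite and birational over $X$. Then $X$ would be a plane, contrary to $K_X^2=16$. If $n=3$ or $n=4$, then near the special point $X$ is defined over a polynomial ring $F[a,b]$ by equations congruent to $u_i^p-\alpha_i$ modulo $(a,b)^2$. Its embedding dimension there exceeds that of $E$ by two. Since $X$ is regular, $E$ is a field.

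The two theorems now follow with Lemma \ref{index} and Proposition \ref{small}. The converse statements are Propositions \ref{surfaces} and \ref{special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The surface $X$ arises from a minimal one with the same cohomological invariants by a sequence of blowing-ups, each of which lowers $K^2$ by the degree of its center. By Theorems \ref{A} and \ref{B}, the minimal surfaces with $K^2\geq9$ are those listed. If $X$ is not minimal and $K_X^2\geq9$, it must therefore dominate some $H_2(E)$. By Proposition \ref{surfaces}, all centers have degree divisible by four. So there is just one, and its degree is four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $h^1(\O_X)=0$, the upper bound follows from Theorem \ref{C}, because $H_2(E)$ requires $p=2$ and $e\geq3$. If $h^1(\O_X)\neq0$, we use \cite{Ta4}, Theorem 1.4. It provides a purely inseparable covering $f:V\to X$ of degree $p$, with $V$ normal, such that one of the following holds over $E=H^0(\O_V)$:
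\begin{enumerate}
\item[(a)] $p\in\{2,3\}$, $K_V\equiv3f^*K_X$, and $V$ is a plane;
\item[(b)] $p=2$, $K_V\sim2f^*K_X$, and $V$ is a quadric;
\item[(c)] $p=2$, $K_V\sim2f^*K_X$, and $K_V^2=16$.
\end{enumerate}
Accordingly, $K_X^2$ equals $[E:F]/p$, $[E:F]$ or $2[E:F]$. Since $E\subset F^{1/p}$, it suffices to show that $E\neq F^{1/2}$ in case (c).

In that case $h^1(\O_V)=0$ and $V$ has a flat double covering by a plane (\cite{Ta4}, Theorem 3.6 and Step 3 of its proof). So $V$ is regular. By Theorem \ref{C} we have $V\simeq H_2(E')$, where $E'=E(\sqrt{\alpha_1},\sqrt{\alpha_2},\sqrt{\alpha_3})$ has degree eight over $E$. By \eqref{double}, the sheaf $\Omega_{V/X}$ pulls back to $\O(1)$ on the universal family $\PP^2_{E'}$. So $d\alpha_1$ and $d\alpha_2$ become linear forms, and \eqref{chart two} gives $d\alpha_2=y^2d\alpha_1$. This forces $d\alpha_1=0$, that is, $\alpha_1\in F$. As $\alpha_1$ is not a square in $E$, we get $E\neq F^{1/2}$.

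It remains to see that the bounds are attained. The values $9$ and $16$ are taken by $\PP^2$ and $H_2(E)$. For $p=3$ and $e\geq4$, the construction in \cite{Ta4}, Section 1.2, applied to $F\subset F^{1/3}$, gives degree $3^{e-1}$. For $p=2$ and $e\geq4$ we use a variant of the recursion given there.

We construct, for $4\leq n\leq e$, a height-one extension $E_n$ of degree $2^n$ and a derivation $D$ of $E_n[x_0,x_1;y_0,y_1]$ with the following properties: it has bidegree $(1,1)$, kills $F$ and the variables, has square zero, and its kernel in $E_n$ is $F$. For $n=4$, let $D$ send a $p$-basis $t_1,\ldots,t_4$ to the four monomials $x_iy_j$.

Given $(E_n,D)$, put $Z=(\PP^1\times\PP^1)_{E_n}$, and let $\O_X$ be the kernel of $D:\O_Z\to\O_Z(1,1)$. Locally one of $t_1,\ldots,t_4$ is a $p$-basis for $Z\to X$, so $X$ is regular with $h^0(\O_X)=1$. The sheaf $\shN$ of \eqref{double} is the image of $D$, and it pulls back to $\O(1,1)$, as does $\omega_X^{\otimes-1}$. Thus $X$ is a del Pezzo surface of degree $2^n$. From $2^n=\chi(\O_X)+\chi(\shN)=2\chi(\O_X)+2^n$ we get $h^1(\O_X)=1$. Since $H^1(\O_Z)=0$, there is a section $\sigma\in H^0(\shN)$ outside $D(E_n)$.

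If $n<e$, choose $t\in F^{1/2}$ outside $E_n$, and put $E_{n+1}=E_n(t)$ and $D(t)=\sigma$. Then $D^2=0$ still holds. If $D(a+bt)=0$ with $a,b\in E_n$, then $D(b)=0$ and $b\sigma=D(a)$. So $b\in F$, hence $b=0$ by the choice of $\sigma$, and $a\in F$. For $n=e$ we obtain a del Pezzo surface of degree $2^e$.
\end{proof}

\end{document}
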